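# A short proof that 27 length inequalities define Maskit's fundamental domain in genus 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maskit's fundamental domain for the Teichmüller modular group is defined by requiring each geodesic in a chain to be as short as possible, given its predecessors. Griffiths proved that in genus 2 these infinitely many conditions follow from 27 explicit inequalities. We give a short, self-contained proof of his theorem. On the quotient by the hyperelliptic involution, a suitably chosen counterexample closes up with the chain to form a bigon, a triangle or a quadrilateral. An elementary length estimate excludes the bigon, and the cosine rule excludes the other two.

## 0 Introduction and preliminaries

This paper concerns the genus 2 case of the fundamental domain that Maskit [6] constructed for the modular group acting on Teichmüller space. Other fundamental domains are due to McCarthy and Papadopoulos [7] and, in genus 2, to Semmler [9]. For recent work on cell decompositions in genus 2, see [1] and [8].

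Let $\mathcal S$ be a closed oriented hyperbolic surface of genus 2, and write $l$ for length. A simple closed geodesic is *non-dividing* if its complement is connected. A *chain* is a sequence of non-dividing geodesics in which consecutive members meet exactly once and all other pairs are disjoint. A chain $\gamma_1,\dots,\gamma_4$ is called *standard*. It extends uniquely to a *necklace* $\gamma_1,\dots,\gamma_6$, which has the same intersection pattern with indices read modulo 6.

A standard chain is *minimal* if $l(\gamma_m)\le l(\alpha)$ whenever $1\le m\le4$ and $\gamma_1,\dots,\gamma_{m-1},\alpha$ is a chain. Standard chains serve as markings, and Maskit's domain consists of the marked surfaces whose chain is minimal. Maskit reduced minimality to 45 inequalities, and Griffiths [3] reduced it to 27.

Griffiths' proof is an induction over a triply indexed family of statements, with some twenty arcs identified by inspection. It uses three cut-and-paste lemmas from [4] and a comparison theorem from [2]. It also uses a characterisation of the octahedral surface, proved by angle estimates [3, Theorem 2.4].

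The proof below assumes none of these results. An extremal choice of counterexample replaces the enumeration of arcs. Two consequences of the cosine rule (Lemma 2.4) replace both the comparison theorem and the characterisation of the octahedral surface.

Several ideas come from earlier work. Lemma 2.1 is Maskit's cut-and-paste, used by Griffiths in [3, Lemmas 3.1 and 3.2]. It becomes shorter here because we allow non-simple geodesics. The downward induction on $m$, the estimate in Lemma 2.3(iii) and its application to bigons follow [3]. The formula behind Lemma 2.4 is the classical formula for a median of a hyperbolic triangle. The centrally symmetric hexagons and octagons to which we apply it also occur in [1], for rings of systoles.

## 1 The quotient orbifold and the main result

The hyperelliptic involution of $\mathcal S$ has six fixed points, the Weierstrass points. It preserves every simple closed geodesic, and each non-dividing geodesic contains exactly two Weierstrass points [5]. The quotient $\mathcal O$ is a hyperbolic sphere with six cone points of angle $\pi$.

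A non-dividing geodesic projects to an *arc*: a simple geodesic joining two distinct cone points and containing no other. Projection halves all these lengths, so we work on $\mathcal O$ and keep the same names. Two geodesics of a chain that meet do so at a Weierstrass point, since their intersection is invariant under the involution.

The necklace projects to a simple closed curve. Number the cone points so that $\gamma_i$ joins $\omega_i$ to $\omega_{i+1}$. The necklace cuts $\mathcal O$ into two convex hexagons $\mathcal H$ and $\overline{\mathcal H}$.

For $i<j$, let $\beta_{i,j}$ be the side or diagonal of $\mathcal H$ from $\omega_i$ to $\omega_j$. Let $\beta^6_{i,j}$ be the arc that leaves $\omega_i$ in $\mathcal H$, crosses the necklace just once, in $\gamma_6$, and ends at $\omega_j$. A bar indicates that the two hexagons are interchanged.

**Theorem 1.1** (Griffiths [3]). *A standard chain $\gamma_1,\dots,\gamma_4$ is minimal provided that:*

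1. $l(\gamma_1)\le l(\gamma_i)$ *for* $2\le i\le5$;
2. $l(\gamma_2)\le l(\beta_{i,j}),\ l(\overline{\beta_{i,j}}),\ l(\beta^6_{2,5}),\ l(\overline{\beta^6_{2,5}})$ *for* $i\in\{1,2\}$, $j\in\{3,4,5,6\}$;
3. $l(\gamma_3)\le l(\beta_{3,j}),\ l(\overline{\beta_{3,j}}),\ l(\beta^6_{3,4}),\ l(\overline{\beta^6_{3,4}})$ *for* $j\in\{5,6\}$;
4. $l(\gamma_4)\le l(\beta_{4,6}),\ l(\overline{\beta_{4,6}})$.

After trivial and repeated inequalities are discarded, there are $4+15+6+2=27$.

We restate the theorem in the universal cover $\mathbb H^2$ of $\mathcal O$. Call the lifts of $\omega_i$ and $\gamma_i$ *vertices* and *edges of type $i$*. The half-turn about any vertex is a covering transformation. Hence the edges of type $i$ join up into complete geodesics, the *lines of type $i$*. A vertex of type $i$ lies on exactly two lines, of types $i-1$ and $i$. The lines cut $\mathbb H^2$ into lifts of $\mathcal H$ and $\overline{\mathcal H}$, whose closures we call *tiles*.

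A *segment of type $(p,q)$*, where $p<q$, is a geodesic segment in $\mathbb H^2$ joining vertices of types $p$ and $q$. It *crosses* a line if its ends lie strictly on opposite sides of that line. It *crosses $\gamma_i$* if it crosses a line of type $i$. We regard arcs as segments by lifting them, but a segment need not project to an arc.

An *$m$-segment* is a segment that crosses none of $\gamma_1,\dots,\gamma_{m-1}$ and whose type satisfies
$$p\le2<q\quad\text{if }m=2,\qquad\qquad p=m\quad\text{if }m=3,4.$$
Every segment is a 1-segment. If $\gamma_1,\dots,\gamma_{m-1},\alpha$ is a chain, then $\alpha$ is an $m$-segment. So it suffices to prove, for $1\le m\le4$, the statement

> $(M_m)$ Every $m$-segment has length at least $l(\gamma_m)$.

Call a segment *listed* if it lies in a tile or is a lift of one of $\beta^6_{2,5},\overline{\beta^6_{2,5}},\beta^6_{3,4},\overline{\beta^6_{3,4}}$. Hypotheses (2)–(4) say exactly that, for $m\ge2$, the statement $(M_m)$ holds for listed $m$-segments.

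## 2 Length relations for systems of arcs

The lemmas of this section do not use the hypotheses of Theorem 1.1.

**Lemma 2.1.** *Let $\alpha$ be an $m$-segment of type $(p,q)$. Suppose that it crosses $\gamma_n$, where $n$ is least possible and $n\le\min(q,4)$. Then there are an $m$-segment $\alpha'$ and an $n$-segment $\gamma'$, each crossing a proper subset of the lines crossed by $\alpha$, such that*
$$l(\alpha')+l(\gamma')<l(\alpha)+l(\gamma_n).$$
*If $p\le n<q$, then $\alpha'$ can be taken of type $(p,n+1)$.*

*Proof.* Write $\alpha=PQ$, with $P$ of type $p$. It crosses a line of type $n$ at a point $X$ of some edge $AB$, where $A$ has type $n$ and $B$ has type $n+1$. By the triangle inequality through $X$, both $l(PA)+l(QB)$ and $l(PB)+l(QA)$ are less than $l(\alpha)+l(\gamma_n)$.

Suppose that a line strictly separates $P$ from $A$. No line crosses an edge, so $X$ lies on this line or on the same side as $A$. Since $X$ is interior to $PQ$, the line is crossed by $\alpha$. The same argument applies to $PB$, $QA$ and $QB$. None of these four crosses the line containing $AB$.

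It remains to match the types. Note that $n\ge m$.

- If $q=n$, take $\alpha'=PA$ and $\gamma'=QB$.
- If $p=n+1$, which forces $m=1$, take $\alpha'=QB$ and $\gamma'=PA$.
- Otherwise take $\alpha'=PB$ and $\gamma'=QA$. ∎

**Lemma 2.2.** *Let $\alpha$ be a segment of type $(p,q)$ crossing none of $\gamma_1,\dots,\gamma_4$. Then $\alpha$ is listed in each of the following cases:*

- $q=6$;
- $q=5$ *and* $p\le2$;
- $(p,q)=(3,4)$ *and $\alpha$ does not cross $\gamma_5$.*

*In particular, if $(p,q)=(5,6)$ then $\alpha$ is a lift of $\gamma_5$.*

*Proof.* The lines of types $1,\dots,4$ cut $\mathbb H^2$ into convex regions, each made of the four tiles around a vertex of type 6. The segment $\alpha$ lies in one such closed region. Only two lines meet its interior, one of type 5 and one of type 6. The first contains the region's vertices of types 5 and 6, and the second contains those of types 6 and 1.

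A segment does not cross a line on which it ends. So if $q=6$ or $(p,q)=(1,5)$, then $\alpha$ crosses no line and lies in a tile. In the remaining cases $\alpha$ has type $(2,5)$ or $(3,4)$ and crosses at most the one line of type 6, so it is listed. ∎

A *polygon* is a simple closed curve $K\subset\mathcal O$ made of $s\ge2$ arcs. The cone points on it are its *corners*. It bounds two open discs, whose angles at each corner add up to $\pi$.

Let $\Delta$ be one of these discs, and let $\widetilde\Delta$ be a component of its preimage in $\mathbb H^2$. All angles of $\widetilde\Delta$ are less than $\pi$, so it is convex and is the orbifold universal cover of $\Delta$. We need three cases.

- If $\Delta$ contains no cone point, then $\widetilde\Delta$ is an $s$-gon. In particular $s\ge3$.
- If $\Delta$ contains one cone point, then $\widetilde\Delta$ is a $2s$-gon, centrally symmetric about a lift of that point. The segments from the centre to the corners project to $s$ arcs, the *spokes* of $\Delta$.
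- If $\Delta$ contains two cone points, then $\widetilde\Delta$ is a strip whose stabiliser is an infinite dihedral group. The centres of the half-turns in this group lie on one geodesic, the *axis*, which lies in $\widetilde\Delta$ by convexity. The axis projects to an arc joining the two cone points, the *core* of $\Delta$.

We call spokes and cores *inner arcs*. An inner arc of $\Delta$ contains every cone point of $\Delta$.

**Lemma 2.3.** *Let $\Delta$ be a disc bounded by a polygon $K$.*

*(i) If $K=\beta\cup\gamma_i\cup\dots\cup\gamma_{j-1}$ and $\Delta$ contains no cone point, then the arc $\beta$ is listed.*

*(ii) An arc in the closure of $\Delta$ with an end in $\Delta$ crosses no inner arc of $\Delta$.*

*(iii) If $K$ is a bigon, then every inner arc $\beta$ of $\Delta$ satisfies $2l(\beta)\le l(K)$.*

*Proof.* (i) At each of $\omega_{i+1},\dots,\omega_{j-1}$, the angle of $\Delta$ is an angle of $\mathcal H$ or $\overline{\mathcal H}$. So the sides of $\widetilde\Delta$ over $\gamma_i,\dots,\gamma_{j-1}$ are consecutive edges of one tile, and the remaining side lies in that tile.

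(ii) Each lift of the arc to $\widetilde\Delta$ starts at the centre or on the axis. In the first case the arc is itself a spoke. In the second, the lift lies in the axis or meets it only at its starting point.

(iii) A spoke lifts to half a diagonal of the quadrilateral $\widetilde\Delta$. The ends of that diagonal are also joined by two sides of total length $l(K)$. If $\beta$ is a core, one circuit of $K$ lifts to a path from a point to its image under translation by $2l(\beta)$ along the axis. This translation moves every point by at least $2l(\beta)$. ∎

Write $\langle\beta\rangle=\cosh l(\beta)$. Let $K$ be a triangle or quadrilateral bounding discs $\Delta$ and $\Delta'$. We name its arcs and spokes by their ends. For a corner $W$, let $\lambda_W$ be the segment joining the two corners of $\widetilde\Delta$ adjacent to a lift of $W$. Define $\lambda'_W$ in the same way using $\Delta'$.

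**Lemma 2.4.** *Suppose that $\Delta$ contains exactly one cone point $Z$.*

*(i) If $K$ is a triangle with corners $U,W,V$, then*
$$2\langle UW\rangle\langle WV\rangle-2\langle UZ\rangle\langle ZV\rangle=\langle\lambda'_W\rangle-\langle UV\rangle.$$

*(ii) If $K$ is a quadrilateral with corners $U,W,V,Y$ in cyclic order, and $Z'$ is the cone point in $\Delta'$, then*
$$\langle UW\rangle\langle WV\rangle+\langle UY\rangle\langle YV\rangle=\langle UZ\rangle\langle ZV\rangle+\langle UZ'\rangle\langle Z'V\rangle.$$

*Proof.* Suppose that two hyperbolic triangles each have sides of lengths $a$ and $b$, and that the included angles add up to $\pi$. By the cosine rule, their third sides $c,c'$ satisfy
$$\cosh c+\cosh c'=2\cosh a\cosh b.\tag{A}$$
Applied to the two angles of $K$ at $W$, this gives
$$\langle\lambda_W\rangle+\langle\lambda'_W\rangle=2\langle UW\rangle\langle WV\rangle.\tag{B}$$

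The centre of $\widetilde\Delta$ is the midpoint of the two corners over $U$. Join both of these corners to a corner over $V$ and apply (A) at the centre. In case (i) we get
$$\langle\lambda_W\rangle+\langle UV\rangle=2\langle UZ\rangle\langle ZV\rangle,$$
and subtracting this from (B) proves (i). In case (ii) we get, from $\Delta$ and $\Delta'$ respectively,
$$\langle\lambda_W\rangle+\langle\lambda_Y\rangle=2\langle UZ\rangle\langle ZV\rangle,\qquad \langle\lambda'_W\rangle+\langle\lambda'_Y\rangle=2\langle UZ'\rangle\langle Z'V\rangle.$$
Adding these and using (B) at $W$ and at $Y$ proves (ii). ∎

## 3 The proof

*Proof of Theorem 1.1.* We prove $(M_4),(M_3),(M_2),(M_1)$ in that order. Fix $m$ and assume $(M_n)$ for $m<n\le4$. Call an $m$-segment *short* if its length is less than $l(\gamma_m)$. Suppose, for a contradiction, that a short $m$-segment exists.

**Choice of a counterexample.** A short $m$-segment crossing the fewest lines does not cross $\gamma_m$. Otherwise Lemma 2.1 would give two $m$-segments of total length less than $2l(\gamma_m)$, each crossing fewer lines.

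Now let $\alpha$ have least length among the $m$-segments that do not cross $\gamma_m$. The minimum is attained because, up to covering transformations, there are only finitely many segments of bounded length. By the previous paragraph $\alpha$ is short. Let $(p,q)$ be its type, so that $q>m$, and put $k=\min(q,4)$.

*The segment $\alpha$ crosses none of $\gamma_1,\dots,\gamma_k$.* Otherwise Lemma 2.1 applies with some $n>m$. Then $(M_n)$ gives $l(\gamma')\ge l(\gamma_n)$, so $l(\alpha')<l(\alpha)$, contrary to the choice of $\alpha$.

*The segment $\alpha$ projects to an arc.* It does not lie along a line of type less than $m$, since $q>m$. Nor does it lie along a line of type $m$, since it is short. So the interior of its projection misses $\gamma_1\cup\dots\cup\gamma_m$.

If $\alpha$ had an interior vertex, one of the two pieces would be a shorter $m$-segment not crossing $\gamma_m$. If the projection met itself, we could delete a loop, then lift and straighten the remaining path. This would again give a shorter $m$-segment not crossing $\gamma_m$.

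**The polygon.** Suppose that $m=1$ and $q\ge3$. Then $\alpha$ is a 2-segment if $p\le2$, and a $p$-segment if $p=3,4$. If $p=5$, it is $\gamma_5$ by Lemma 2.2. In each case the induction and hypothesis (1) show that $\alpha$ is not short. So $m=1$ forces $(p,q)=(1,2)$.

If $m\ge2$, then $\alpha$ is not listed. Lemma 2.2 gives $q\le5$, and $q\le4$ when $m=2$. Hence
$$K=\alpha\cup\gamma_p\cup\dots\cup\gamma_{q-1}$$
is a polygon of one of the following kinds:

- a bigon, with $(p,q)=(m,m+1)$;
- a triangle, with $(p,q)=(m,m+2)$ and $m\in\{2,3\}$, or with $(p,q)=(1,3)$ and $m=2$;
- a quadrilateral, with $(p,q)=(1,4)$ and $m=2$.

Both discs bounded by $K$ contain a cone point. This is automatic for a bigon, and otherwise follows from Lemma 2.3(i).

Each of $\gamma_1,\dots,\gamma_k$ that is not part of $K$ lies in the closure of one disc and has an end in that disc. By Lemma 2.3(ii), *inner arcs cross none of $\gamma_1,\dots,\gamma_k$.* Also, $\omega_1,\dots,\omega_{p-1}$ all lie in the same disc. Therefore:

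> (C) If $\omega_j$ is the only cone point in its disc, then either $j>q$, or $j=1$ and $p=2$.

We next prove:

> (D) If an inner arc $\beta$ is an $n$-segment with $n\ge\max(m,2)$, then $l(\beta)\ge l(\gamma_n)$.

For $n>m$ this is $(M_n)$. So let $n=m\ge2$, in which case $k\ge3$. Let $\beta$ have type $(i,j)$ and belong to the disc $\Delta$.

Suppose that $j\le k+1$. Then $\gamma_i,\dots,\gamma_{j-1}$ lie in the closure of $\Delta$, since those outside $K$ connect an end of $\beta$ to $K$. Either $\beta=\gamma_i$, or these arcs form a polygon with $\beta$. That polygon passes through every cone point of $\Delta$, so it bounds a disc in $\Delta$ with no cone point. Thus $\beta$ is listed, by Lemma 2.3(i).

Suppose that $j>k+1$. If $k=4$, then $j=6$ and $\beta$ is listed by Lemma 2.2. If $k=3$, then $m=2$ and $j\ge5$. As long as our segment crosses $\gamma_4$, Lemma 2.1 and $(M_4)$ replace it by a shorter 2-segment of type $(i,5)$ crossing a proper subset of the same lines. The process ends at a 2-segment that is listed by Lemma 2.2. This proves (D).

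We now exclude the three kinds of polygon.

**The bigon.** By Lemma 2.3(iii), every inner arc is shorter than $\gamma_m$. So when $m\ge2$, (D) shows that no inner arc is an $m$-segment. When $m=1$, (D) and hypothesis (1) show that no inner arc is a 2-segment or a 3-segment.

Suppose that a disc contains a single cone point $\omega_j$. If $j>q$, the spoke to $\omega_n$ is an $n$-segment, where $n=\max(m,2)$. Otherwise $j=1$ and $m=2$ by (C), and the spoke to $\omega_3$ is a 2-segment. Both cases have just been excluded.

So each disc contains two cone points, and each value of $m$ gives a contradiction.

- If $m=1$, the core ending at $\omega_3$ is a 3-segment.
- If $m=2$, the core ending at $\omega_1$ is a 2-segment.
- If $m=3$, one disc contains $\omega_1,\omega_2$ and the other contains $\omega_5,\omega_6$. By Lemma 2.2 the core of the latter is $\gamma_5$. So $\alpha$ does not cross $\gamma_5$, and is listed by the same lemma.
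- If $m=4$, the three points $\omega_1,\omega_2,\omega_3$ lie in one disc.

**The triangle.** Three cone points lie off $K$, so one disc $\Delta$ contains exactly one, say $Z=\omega_j$. Put $V=\omega_{p+1}$ and name the ends $U,W$ of $\alpha$ according to the table. By (C) its rows cover all cases. The last two columns are the lower bounds that (D) gives for the spokes.

| Case | $U$ | $W$ | $UV$ | $WV$ | $l(UZ)\ge$ | $l(ZV)\ge$ |
|---|---|---|---|---|---|---|
| (a) $(p,q)=(m,m+2)$, $j>q$ | $\omega_m$ | $\omega_{m+2}$ | $\gamma_m$ | $\gamma_{m+1}$ | $l(\gamma_m)$ | $l(\gamma_{m+1})$ |
| (b) $(p,q)=(1,3)$, $m=2$, $j>3$ | $\omega_3$ | $\omega_1$ | $\gamma_2$ | $\gamma_1$ | $l(\gamma_3)$ | $l(\gamma_2)$ |
| (c) $(p,q)=(2,4)$, $m=2$, $j=1$ | $\omega_4$ | $\omega_2$ | $\gamma_3$ | $\gamma_2$ | $l(\gamma_2)$ | $l(\gamma_2)$ |

Using $l(\gamma_1)\le l(\gamma_3)$ in case (b), we have in every case
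$$\langle UZ\rangle\langle ZV\rangle\ge\langle\gamma_m\rangle\langle WV\rangle.\tag{E}$$

The segment $\lambda'_W$ forms a triangle in $\mathbb H^2$ with lifts of $\alpha$ and $WV$. Neither of these lifts crosses a line of type $i\le m$. So if $\lambda'_W$ crossed such a line, the line would pass through the lift of $W$, and $\gamma_i$ would run from $W$ into $\Delta'$. But an arc $\gamma_i$ with $i\le m$ that ends at $W$ is part of $K$, except for $\gamma_1$ in case (c), which runs into $\Delta$. Thus $\lambda'_W$ crosses none of $\gamma_1,\dots,\gamma_m$.

In cases (a) and (b), $\lambda'_W$ is therefore an $m$-segment not crossing $\gamma_m$. So $l(\lambda'_W)\ge l(\alpha)$ by the choice of $\alpha$, while $UV=\gamma_m$. In case (c), $\lambda'_W$ is a 3-segment, so $l(\lambda'_W)\ge l(UV)$ by $(M_3)$. Since $\alpha$ is short, in every case
$$\langle\lambda'_W\rangle-\langle UV\rangle\ge\langle\alpha\rangle-\langle\gamma_m\rangle.\tag{F}$$

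Substituting (E) and (F) in Lemma 2.4(i), where $UW=\alpha$, gives
$$\bigl(2\langle WV\rangle-1\bigr)\bigl(\langle\alpha\rangle-\langle\gamma_m\rangle\bigr)\ge0.$$
The first factor is positive and the second is negative, a contradiction.

**The quadrilateral.** Each disc contains one cone point. The two spokes to $\omega_1$ are 2-segments, and the two spokes to $\omega_3$ are 3-segments. Apply Lemma 2.4(ii) with $U=\omega_1$ and $V=\omega_3$. By (D),
$$\langle\gamma_1\rangle\langle\gamma_2\rangle+\langle\alpha\rangle\langle\gamma_3\rangle\ \ge\ 2\langle\gamma_2\rangle\langle\gamma_3\rangle.$$
Since $l(\gamma_1)\le l(\gamma_3)$, it follows that $l(\alpha)\ge l(\gamma_2)$, a contradiction.

So there is no short $m$-segment. This proves $(M_m)$ and completes the induction. ∎
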